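\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\grad{\boldsymbol{\nabla}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\uu{\boldsymbol{u}}
\def\vv{\boldsymbol{v}}
\def\kk{\boldsymbol{k}}
\def\xx{\boldsymbol{x}}
\def\MM{\boldsymbol{M}}
\def\mm{\boldsymbol{m}}
\def\eps{\varepsilon}

\title[Ill-posedness by positivity]{A short proof of ill-posedness for the singular incompressible porous media equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Friedlander, Gancedo, Sun and Vicol that the singular incompressible porous media equation is Lipschitz ill-posed in Sobolev spaces. It uses the signs of the entries of one matrix and Duhamel's formula, and it covers all orders $0<\beta\leq 2$ at once. We also give a short proof of their local well-posedness theorem for the interface of a patch when $0<\beta<1$.
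\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the singular incompressible porous media (SIPM) equation
\begin{align}
&\partial_t\rho+\vv\cdot\grad\rho=0,\label{transport}\\
&\vv=-\grad(-\Delta)^{-1}\partial_{x_2}\Lambda^\beta\rho-(0,\Lambda^\beta\rho),\label{darcy}
\end{align}
where $\Lambda=(-\Delta)^{1/2}$ and $0<\beta\leq2$. In Fourier variables the constitutive law is
\begin{align}
\widehat{\vv}(\kk)=|\kk|^{\beta-2}\,(k_1k_2,\,-k_1^2)\,\widehat\rho(\kk),\qquad \widehat{\vv}(\boldsymbol 0)=0.\label{symbol}
\end{align}
For $\beta=0$ this is Darcy's law. For $\beta>0$ the velocity is rougher than the density that it transports. Such a loss need not prevent local well-posedness when the symbol is odd, as the generalized quasi-geostrophic equations show~\cite{CCCGW}. The symbol in \eqref{symbol} is even, and the main theorem of Friedlander, Gancedo, Sun and Vicol~\cite[Theorem~2.4]{FGSV} states that the SIPM equation on $\TT^2$ is Lipschitz $(H^r,H^s)$ ill-posed for $0<\beta<2$, $r>2$ and $s\geq r+1$. The case $\beta=2$ is discussed there for the linearized equation.

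The proof in \cite{FGSV} follows the treatment of the magneto-geostrophic equation in~\cite{FV}. Unstable eigenvalues of the linearization about a sinusoidal steady state are found by the continued fraction method of Meshalkin and Sinai~\cite{MS}. The decay of the Fourier coefficients of the eigenfunctions is then estimated, in order to compare their $H^s$ and $L^2$ norms. Finally, a compactness argument in the manner of~\cite{R} and a uniqueness theorem for the linearized equation transfer the growth to the nonlinear problem. Continued fractions are also used for equations with fractional diffusion~\cite{FRV} and for Gevrey data~\cite{FSW}. For $\beta=0$, Banihashemi, Mohammadkhani and Nguyen~\cite{BMN} recently constructed unstable eigenfunctions for general stratified states by maximizing a Rayleigh quotient.

Our observation is that ill-posedness requires no eigenfunction. At horizontal frequency $k$, the linearization about $\sin x_2$ is a bounded matrix with \emph{nonnegative entries}. For nonnegative data, discarding all but two adjacent modes can only reduce the growth, and two modes already amplify each other at a rate of at least $k^\beta/4$. The perturbation may therefore be taken to be a sum of two cosines, whose Sobolev norms are explicit. Since the matrix is bounded, Duhamel's formula replaces both compactness and linear uniqueness.

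The steady state, its three-term recursion in frequency, and the plan of sending the amplitude to zero at a fixed frequency are taken from \cite{FGSV,FV}. Bounding the growth of a nonnegative matrix from below by means of a test vector is the classical Collatz--Wielandt argument~\cite{W}. Positivity of Fourier transforms has been used for lower bounds in other evolution equations, for instance in~\cite{Mo}. We have not found these ideas applied to the present problem.

Section~\ref{sec:ill} contains the ill-posedness theorem, for $0<\beta\leq2$ and $s\geq r\geq\max\{1,\beta\}$. Its entire proof is in Sections~\ref{sec:linear} and~\ref{sec:nonlinear}. In Section~\ref{sec:general} we apply the same argument to a class of active scalar equations containing that of \cite[Theorem~2.6]{FGSV}.

Section~\ref{sec:patch} is independent of Section~\ref{sec:ill}. It treats the other result of \cite{FGSV}, local well-posedness in $H^s$, $s\geq4$, of the contour equation for a stable patch. The proof in \cite{FGSV}, like those in \cite{CG} for $\beta=0$ and in \cite{KST} for three dimensions, differentiates the contour integral four times. We first freeze the slope in the kernel. This idea is familiar from the Muskat problem \cite{AL,Ma}, and a similar reduction is used for the fractional mean curvature flow~\cite{JL}. For $0<\beta<1$ the remainder is an absolutely convergent integral of lower order, and one estimate covers every real $s>5/2$.

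\section{Ill-posedness for even singular constitutive laws}\label{sec:ill}

We give $\TT^d=(\RR/2\pi\ZZ)^d$ its normalized measure, and write
\[
\widehat f(\kk)=\int_{\TT^d}f(\xx)e^{-i\kk\cdot\xx}\,d\xx,\qquad
\|f\|_{H^s}^2=\sum_{\kk\in\ZZ^d}(1+|\kk|^2)^s|\widehat f(\kk)|^2 .
\]
Inequalities between real sequences are meant entry by entry.

\subsection{Linear growth for the SIPM equation}\label{sec:linear}

By \eqref{symbol}, the density $\bar\rho=\sin x_2$ generates no velocity, so it is a steady state. If $\rho=\bar\rho+\theta$, then $\vv$ is the velocity generated by $\theta$, and
\begin{align}
\partial_t\theta=-v_2\cos x_2-\vv\cdot\grad\theta.\label{eq:theta}
\end{align}
Fix an integer $k\geq1$. For $n\in\ZZ$, let $c_n(t)$ and $g_n(t)$ be the Fourier coefficients of $\theta$ and of $\vv\cdot\grad\theta$ at the frequency $(k,n)$. Then \eqref{symbol} and \eqref{eq:theta} give
\begin{align}
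\frac{dc}{dt}=Ac-g,\qquad (Ac)_n=\mu_{n-1}c_{n-1}+\mu_{n+1}c_{n+1},\label{eq:system}
\end{align}
where $\mu_n=\frac12k^2(k^2+n^2)^{\beta/2-1}$. Since $0<\beta\leq2$ and $k^2+1\leq2k^2$,
\begin{align}
0<\mu_n\leq\mu_0=\frac{k^\beta}{2},\qquad \mu_1\geq\frac{k^\beta}{4}.\label{eq:mu}
\end{align}

\begin{lemma}\label{lem:growth}
Let $(\mu_n)_{n\in\ZZ}$ be any bounded nonnegative sequence, and let $A$ be the bounded operator on $\ell^\infty(\ZZ)$ defined in \eqref{eq:system}. Let $w$ be the indicator sequence of $\{j,j+1\}$, and let $\lambda=\min\{\mu_j,\mu_{j+1}\}$. Then $e^{tA}w\geq e^{\lambda t}w$ for all $t\geq0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
We have $(Aw)_j=\mu_{j+1}$ and $(Aw)_{j+1}=\mu_j$, and the other entries of $Aw$ are nonnegative. Thus $Aw\geq\lambda w$. As $A$ preserves inequalities, $A^pw\geq\lambda^pw$ for every integer $p\geq0$. Multiply by $t^p/p!$ and sum.
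\end{proof}

\subsection{Nonlinear ill-posedness for the SIPM equation}\label{sec:nonlinear}

We use the same notion of well-posedness as \cite[Definition~2.3]{FGSV}.

\begin{definition}\label{def:well}
Let $Y\subset X\subset L^2$ be Banach spaces. The equation is locally Lipschitz $(X,Y)$ well-posed if any two data $\rho_0^{(1)},\rho_0^{(2)}\in Y$ have unique solutions $\rho^{(1)},\rho^{(2)}\in L^\infty(0,T;X)$, and
\[
\|\rho^{(1)}(t)-\rho^{(2)}(t)\|_X\leq K\|\rho^{(1)}_0-\rho^{(2)}_0\|_Y\qquad\text{for }0\leq t\leq T.
\]
Here $T$ and $K$ are positive continuous functions of $(\|\rho_0^{(1)}\|_Y,\|\rho_0^{(2)}\|_Y)$, respectively non-increasing and non-decreasing in each variable. Otherwise the equation is locally Lipschitz $(X,Y)$ ill-posed.
\end{definition}

Solutions are understood in the sense of distributions. If $X=H^r$ with $r\geq\max\{1,\beta\}$, then $\vv\cdot\grad\rho\in L^\infty(0,T;L^1)$, and the equation says that $\rho(t)=\rho_0-\int_0^t\vv\cdot\grad\rho\,d\tau$ in $L^1$. Taking Fourier coefficients is a bounded map from $L^1$ to $\ell^\infty$, so \eqref{eq:system} holds in integrated form in $\ell^\infty$.

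\begin{theorem}\label{thm:main}
Let $0<\beta\leq2$ and $s\geq r\geq\max\{1,\beta\}$. Then the SIPM equation on $\TT^2$ is locally Lipschitz $(H^r,H^s)$ ill-posed. In particular, this is so whenever $r>2$ and $s\geq r+1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the equation is well-posed. By monotonicity, a single pair of constants $T,K>0$ serves for all data of $H^s$ norm at most $\|\bar\rho\|_{H^s}+1$. Fix $k\geq1$ and set
\[
\psi_k=2\cos(kx_1)+2\cos(kx_1+x_2),\qquad B=K\|\psi_k\|_{H^s}.
\]
For $0<\eps\leq1/\|\psi_k\|_{H^s}$, let $\bar\rho+\theta$ be the solution with datum $\bar\rho+\eps\psi_k$. Comparing it with the solution $\bar\rho$ gives $\|\theta(t)\|_{H^r}\leq\eps B$ on $[0,T]$. The symbol in \eqref{symbol} has modulus at most $|\kk|^\beta$, so on this interval
\begin{align}
\|c(t)\|_{\ell^\infty}\leq\eps B,\qquad
\|g(t)\|_{\ell^\infty}\leq\|\vv(t)\|_{L^2}\|\grad\theta(t)\|_{L^2}\leq\eps^2B^2.\label{eq:cg}
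\end{align}
Moreover $c(0)=\eps w$, where $w$ is the indicator sequence of $\{0,1\}$. Duhamel's formula for \eqref{eq:system} reads
\[
\eps\,e^{TA}w=c(T)+\int_0^Te^{(T-t)A}g(t)\,dt.
\]
Take the entry $n=0$. Estimating the left side by Lemma~\ref{lem:growth} and \eqref{eq:mu}, and the right side by \eqref{eq:cg}, we find
\[
\eps\,e^{Tk^\beta/4}\leq\eps B+Te^{T\|A\|}\eps^2B^2 .
\]
Neither $A$ nor $B$ depends on $\eps$. Dividing by $\eps$ and letting $\eps\to0$ leaves
\begin{align}
e^{Tk^\beta/4}\leq K\|\psi_k\|_{H^s}.\label{eq:final}
\end{align}
Since $\|\psi_k\|_{H^s}\leq2(2k)^s$ and $\beta>0$, this is false for large $k$.
\end{proof}

The derivation of \eqref{eq:final} is unchanged if $H^s$ is replaced by any Banach space $Y\subset H^r$ that contains the trigonometric polynomials. The equation is therefore Lipschitz $(H^r,Y)$ ill-posed whenever $\log\|\psi_k\|_Y=o(k^\beta)$. This includes the Gevrey spaces with Fourier weight $\exp(\tau|\kk|^{1/\sigma})$, for all $\tau>0$ and $\sigma>1/\beta$. For comparison, when $\beta\leq1$, local existence and uniqueness in the Gevrey classes with $1\leq\sigma\leq1/\beta$ is proved in~\cite[Theorem~3.1]{FSW}.

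\subsection{Ill-posedness for other active scalar equations}\label{sec:general}

Consider on $\TT^d$, $d\geq2$, the equation
\begin{align}
\partial_t\rho+\uu\cdot\grad\rho=0,\qquad \uu=\MM\rho,\qquad\grad\cdot\uu=0,\label{eq:general}
\end{align}
where $\MM$ is a Fourier multiplier with symbol $\mm=(m_1,\dots,m_d)\colon\ZZ^d\to\RR^d$. Write $\kk=(\kk',k_d)$ and $\xx=(\xx',x_d)$. We assume that there are an integer $a\geq1$, a number $r_0\geq0$ and an infinite set $S\subset\ZZ^{d-1}\setminus\{\boldsymbol0'\}$ such that:
\begin{enumerate}
\item\label{h1} $\mm(\boldsymbol0',\pm a)=0$, that is, $\sin(ax_d)$ generates no velocity;
\item\label{h2} $|\mm(\kk)|\leq C(1+|\kk|)^{r_0}$ for all $\kk$;
\item\label{h3} for each $\kk'\in S$, the sequence $(m_d(\kk',na))_{n\in\ZZ}$ is nonnegative and bounded;
\item\label{h4} for $n=1,2$, we have $m_d(\kk',na)/\log|\kk'|\to\infty$ as $|\kk'|\to\infty$ in $S$.
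\end{enumerate}

The hypotheses of \cite[Section~2.4]{FGSV} imply these, with $S=\{(k,\dots,k):k\geq1\}$. Indeed, \eqref{h1} and \eqref{h2} are among them. There $m_d$ is positive and even, and $m_d(\kk',na)\to0$ as $n\to+\infty$ for every $\kk'$, which gives \eqref{h3}. It is also assumed that $m_d$ is rational and that $m_d(\kk',na)\to\infty$ as $|\kk'|\to\infty$. A rational function of $k$ that tends to infinity grows at least linearly, which gives \eqref{h4}. The monotonicity in $n$ assumed in \cite{FGSV} is not needed.

\begin{theorem}\label{thm:general}
Under assumptions \eqref{h1}--\eqref{h4}, equation \eqref{eq:general} is locally Lipschitz $(H^r,H^s)$ ill-posed for all $s\geq r\geq\max\{1,r_0\}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{h1}, $\bar\rho=-\sin(ax_d)$ is a steady state, and $\theta=\rho-\bar\rho$ satisfies
\[
\partial_t\theta=a\cos(ax_d)M_d\theta-\MM\theta\cdot\grad\theta .
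\]
Fix $\kk'\in S$. The Fourier coefficients $c_n$ of $\theta$ and $g_n$ of $\MM\theta\cdot\grad\theta$ at $(\kk',na)$ obey \eqref{eq:system} with $\mu_n=\frac a2m_d(\kk',na)$. By \eqref{h3}, Lemma~\ref{lem:growth} applies. Suppose that \eqref{eq:general} is well-posed, choose $T,K$ as before, and take
\[
\theta(0)=\eps\psi,\qquad \psi=2\cos(\kk'\cdot\xx'+ax_d)+2\cos(\kk'\cdot\xx'+2ax_d),\qquad B=K\|\psi\|_{H^s}.
\]
Then $c(0)/\eps$ is the indicator sequence of $\{1,2\}$. For small $\eps$ we have $\|c\|_{\ell^\infty}\leq\eps B$ on $[0,T]$, and \eqref{h2} gives $\|g\|_{\ell^\infty}\leq\|\MM\theta\|_{L^2}\|\grad\theta\|_{L^2}\leq C\eps^2B^2$. Taking the entry $n=1$ in Duhamel's formula, dividing by $\eps$ and letting $\eps\to0$, we obtain
\[
\exp\big(T\min\{\mu_1,\mu_2\}\big)\leq K\|\psi\|_{H^s}\leq C_{a,s}K|\kk'|^s .
\]
For large $\kk'\in S$ this contradicts \eqref{h4}.
\end{proof}

\section{Local well-posedness for the interface of a patch}\label{sec:patch}

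Let $0<\beta<1$, and consider a density on $\RR^2$ equal to a constant $\rho^1$ above the graph $x_2=f(x_1,t)$ and to a constant $\rho^2$ below it. The contour equation derived in \cite[Section~3]{FGSV} is
\begin{align}
f_t=\frac{\rho^2-\rho^1}{C_\beta}F(f),\qquad
F(f)(\eta)=\int_\RR\frac{\zeta\,\delta_\zeta f'(\eta)}{\big(\zeta^2+(\delta_\zeta f(\eta))^2\big)^{\frac{2+\beta}2}}\,d\zeta,\label{eq:contour}
\end{align}
where $C_\beta>0$ is a constant, $f'=\partial_\eta f$, and $\delta_\zeta f(\eta)=f(\eta)-f(\eta-\zeta)$. Like \cite[Theorem~3.2]{FGSV}, which is the case $s\geq4$, the next theorem is a statement about \eqref{eq:contour}, so we do not repeat the derivation.

\begin{theorem}\label{thm:patch}
Let $\rho^2>\rho^1$, $0<\beta<1$ and $s>5/2$. For every $f_0\in H^s(\RR)$ there is $T=T(\|f_0\|_{H^s})>0$ such that \eqref{eq:contour} has exactly one solution $f\in C([0,T];H^s)$ with $f(0)=f_0$.
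\end{theorem}

After rescaling time, the equation is $f_t=F(f)$. Put $J=(1-\partial_\eta^2)^{1/2}$, so that $\|u\|_{H^\sigma}=\|J^\sigma u\|_{L^2}$. We use the standard product and composition estimates \cite[Chapter~2]{BCD} and the Kato--Ponce commutator estimate~\cite{KP}. For $\sigma>0$, real $u,w\in H^\infty(\RR)$, and smooth $\Phi$ with $\Phi(0)=0$, they state that
\begin{align}
\|uw\|_{H^\sigma}&\leq C\big(\|u\|_{L^\infty}\|w\|_{H^\sigma}+\|u\|_{H^\sigma}\|w\|_{L^\infty}\big),\label{eq:product}\\
\|\Phi(u)\|_{H^\sigma}&\leq C(\Phi,\|u\|_{L^\infty})\|u\|_{H^\sigma},\label{eq:composition}\\
\|J^\sigma(uw)-uJ^\sigma w\|_{L^2}&\leq C\big(\|u'\|_{L^\infty}\|w\|_{H^{\sigma-1}}+\|u\|_{H^\sigma}\|w\|_{L^\infty}\big).\label{eq:KP}
\end{align}
Set
\[
\gamma=\frac{1+\beta}2\in\Big(\frac12,1\Big),\qquad b(p)=(1+p^2)^{-\frac{2+\beta}2},\qquad
\kappa=2\int_0^\infty\frac{\sin z}{z^{1+\beta}}\,dz>0 .
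\]
The following lemma says that $F(f)$ equals $-\kappa b(f')J^{2\gamma}f$ up to terms of order one.

\begin{lemma}\label{lem:freeze}
Let $s>5/2$ and $\|f\|_{H^s},\|g\|_{H^s}\leq N$, and put $h=f-g$. With $C=C(N,s,\beta)$, we have
\begin{align}
\|F(f)-F(g)+\kappa b(f')J^{2\gamma}h\|_{L^2}\leq C\|h\|_{H^1}.\label{eq:low}
\end{align}
If in addition $f\in H^\infty$, then
\begin{align}
\|J^{s-\gamma}F(f)+\kappa b(f')J^{s+\gamma}f\|_{L^2}\leq C\|f\|_{H^{s+1-\gamma}}.\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:freeze}]
The slope $\Delta_\zeta f=\delta_\zeta f/\zeta=\int_0^1f'(\cdot-\tau\zeta)\,d\tau$ is an average of translates of $f'$. Hence its $L^\infty$ and Sobolev norms are at most those of $f'$. The integrand in \eqref{eq:contour} is $b(\Delta_\zeta f)\,\delta_\zeta f'\,\zeta|\zeta|^{-2-\beta}$. The operator $f\mapsto\int\delta_\zeta f'\,\zeta|\zeta|^{-2-\beta}d\zeta$ has symbol
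\[
i\xi\int_\RR(1-e^{-i\xi\zeta})\frac{\zeta\,d\zeta}{|\zeta|^{2+\beta}}
=-\xi\int_\RR\sin(\xi\zeta)\frac{\zeta\,d\zeta}{|\zeta|^{2+\beta}}=-\kappa|\xi|^{2\gamma}.
\]
Writing $E_\zeta(f)=b(\Delta_\zeta f)-b(f')$, we therefore have
\begin{align}
F(f)=-\kappa b(f')\Lambda^{2\gamma}f+R(f),\qquad
R(f)=\int_\RR E_\zeta(f)\,\delta_\zeta f'\,\frac{\zeta\,d\zeta}{|\zeta|^{2+\beta}}.\label{eq:split}
\end{align}
Since $s>5/2$, the functions $f'$, $f''$ and $\Lambda^{2\gamma}f$ are bounded by $C$. As $b$ is Lipschitz, it follows that
\begin{align}
\|E_\zeta(f)\|_{L^\infty}+\|\delta_\zeta f'\|_{L^\infty}\leq C\min\{1,|\zeta|\}.\label{eq:min}
\end{align}
The same bounds hold for $g$. The right side of \eqref{eq:min} is integrable against $|\zeta|^{-1-\beta}d\zeta$, because $0<\beta<1$. Note also that $J^{2\gamma}-\Lambda^{2\gamma}$ has a bounded symbol, since $\gamma<1$. We may thus exchange these two operators in proving either estimate.

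For \eqref{eq:low}, write
\[
E_\zeta(f)\,\delta_\zeta f'-E_\zeta(g)\,\delta_\zeta g'=E_\zeta(f)\,\delta_\zeta h'+\big(E_\zeta(f)-E_\zeta(g)\big)\delta_\zeta g'.
\]
In each product one factor obeys \eqref{eq:min}, and the other has $L^2$ norm at most $C\|h'\|_{L^2}$. Hence $\|R(f)-R(g)\|_{L^2}\leq C\|h'\|_{L^2}$. The remaining term $\kappa(b(f')-b(g'))\Lambda^{2\gamma}g$ satisfies the same bound, and \eqref{eq:low} follows.

For \eqref{eq:high}, let $\sigma=s-\gamma$. By \eqref{eq:composition} with $\Phi=b-1$, the functions $b(f')-1$ and $E_\zeta(f)$ have $H^\sigma$ norm at most $C\|f\|_{H^{\sigma+1}}$, and so does $\delta_\zeta f'$. Then \eqref{eq:product} and \eqref{eq:min} give $\|R(f)\|_{H^\sigma}\leq C\|f\|_{H^{\sigma+1}}$. Finally, \eqref{eq:KP} with $u=b(f')-1$ and $w=\Lambda^{2\gamma}f$ gives
\[
\big\|J^\sigma\big(b(f')\Lambda^{2\gamma}f\big)-b(f')J^\sigma\Lambda^{2\gamma}f\big\|_{L^2}
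\leq C\big(\|f\|_{H^{\sigma+\beta}}+\|f\|_{H^{\sigma+1}}\big)\leq C\|f\|_{H^{\sigma+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patch}]
Let $f,g,h$ be as in Lemma~\ref{lem:freeze}. Since $f'$ is bounded, $\kappa b(f')\geq2\nu$ for some $\nu=\nu(N,s,\beta)>0$. We pair the expression in \eqref{eq:low} with $J^{2\gamma}h$, and that in \eqref{eq:high} with $J^{s+\gamma}f$. Because $\gamma<1<2\gamma$ and $s<s+1-\gamma<s+\gamma$, interpolation and Young's inequality yield
\begin{align}
\langle F(f)-F(g),J^{2\gamma}h\rangle_{L^2}&\leq-\nu\|h\|_{H^{2\gamma}}^2+C\|h\|_{H^\gamma}^2,\label{eq:Elow}\\
\langle F(f),f\rangle_{H^s}&\leq-\nu\|f\|_{H^{s+\gamma}}^2+C\|f\|_{H^s}^2.\label{eq:Ehigh}
\end{align}
The lemma also gives
\begin{align}
\|F(f)-F(g)\|_{L^2}\leq C\|h\|_{H^{2\gamma}},\qquad\|F(f)\|_{H^{s-\gamma}}\leq C\|f\|_{H^{s+\gamma}}.\label{eq:F}
\end{align}
In \eqref{eq:Ehigh} and in the second bound of \eqref{eq:F} we assume $f\in H^\infty$.

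By \eqref{eq:F}, a solution in $C([0,T];H^s)$ belongs to $C^1([0,T];L^2)$. By \eqref{eq:Elow}, the difference $h$ of two such solutions satisfies $\frac d{dt}\|h\|^2_{H^\gamma}\leq C\|h\|^2_{H^\gamma}$. This proves uniqueness.

For existence, let $P_n$ be the Fourier projection onto $[-n,n]$, and solve
\[
\partial_tf_n=P_nF(f_n),\qquad f_n(0)=P_nf_0 .
\]
By \eqref{eq:F}, this is an ordinary differential equation in $P_nL^2\subset H^\infty$ whose right side is Lipschitz on bounded sets. Take $N=\|f_0\|_{H^s}+1$. As long as $\|f_n\|_{H^s}\leq N$, estimate \eqref{eq:Ehigh} gives
\begin{align}
\|f_n(t)\|_{H^s}^2+2\nu\int_0^t\|f_n\|_{H^{s+\gamma}}^2\,d\tau\leq\|f_0\|_{H^s}^2+2CN^2t.\label{eq:uniform}
\end{align}
The right side is less than $N^2$ for $t\leq T:=1/(4CN^2)$. Hence $f_n$ exists and satisfies \eqref{eq:uniform} on $[0,T]$.

For $n>m$, the difference $h=f_n-f_m$ satisfies $P_nh=h$ and
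\[
h_t=P_n\big(F(f_n)-F(f_m)\big)+(P_n-P_m)F(f_m).
\]
By \eqref{eq:F}, the last term has $L^2$ norm at most $Cm^{\gamma-s}\|f_m\|_{H^{s+\gamma}}$. Pairing with $J^{2\gamma}h$ and using \eqref{eq:Elow}, we get
\[
\frac d{dt}\|h\|_{H^\gamma}^2\leq C\|h\|_{H^\gamma}^2+Cm^{2(\gamma-s)}\|f_m\|_{H^{s+\gamma}}^2 .
\]
Gr\"onwall's inequality and \eqref{eq:uniform} show that $f_n$ converges in $C([0,T];H^\gamma)$, and then by interpolation in $C([0,T];H^{2\gamma})$. The limit satisfies $\|f(t)\|_{H^s}\leq N$, and \eqref{eq:F} allows us to conclude that $f(t)=f_0+\int_0^tF(f)\,d\tau$.

It remains to prove continuity in $H^s$. Taking weak limits in \eqref{eq:uniform} and \eqref{eq:F}, we find $f\in L^2(0,T;H^{s+\gamma})$ and $f_t\in L^2(0,T;H^{s-\gamma})$. Therefore, with $Q=P_n-P_m$,
\[
\sup_{[0,T]}\|Qf\|_{H^s}^2\leq\|Qf_0\|_{H^s}^2+2\int_0^T\|Qf_t\|_{H^{s-\gamma}}\|Qf\|_{H^{s+\gamma}}\,dt\longrightarrow0
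\]
as $m,n\to\infty$. Thus $P_nf$ converges in $C([0,T];H^s)$, and its limit is $f$.
\end{proof}

\end{document}
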